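\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{a4,amssymb,amsfonts,theorem}
\allowdisplaybreaks

\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theorembodyfont{\rmfamily}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\noindent\textit{Proof.}}{\hfill q.e.d.\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Canonical components of hyperbolic knots\\ without unitary characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
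\maketitle

\begin{abstract}
\noindent We disprove the conjecture of Chinburg, Reid and Stover that the canonical component of a hyperbolic knot in $S^3$ contains a real curve of $\SU(2)$-characters. We construct infinitely many knots whose canonical components contain no irreducible $\SU(2)$-character at all. For one of them the canonical component is defined over $\Q$, and for another it is not invariant under complex conjugation. The knots are periodic, and we treat the period as a cone-angle, in a way that resembles the approach of \cite{Koj} and \cite{Wei} to global rigidity. Local rigidity shows that this angle is constant along the canonical component. We then deform it to $0$, where unitary representations are forced to be abelian.
\end{abstract}

\section{Introduction}

Let $K\subset S^3$ be a hyperbolic knot, let $\Gamma$ be its group and let $\X(\Gamma)$ be the variety of characters of representations $\Gamma\to\SL_2(\C)$, cf.~\cite{CS}. By Mostow-Prasad rigidity there are four discrete faithful characters, two for each orientation. Each of them is a smooth point of $\X(\Gamma)$ and lies on a unique irreducible component, which is a curve. These curves are the {\em canonical components} of $K$. We call a character {\em unitary} if it is the character of a representation into $\SU(2)$.

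P.~Kronheimer and T.~Mrowka proved that every nontrivial knot has irreducible unitary characters, cf.~\cite{KM}. Their proof does not tell on which components these lie. In their work on Azumaya algebras over character varieties, T.~Chinburg, A.~Reid and M.~Stover proposed the following, cf.~\cite{CRS}:

\begin{conj}\label{conj}
The canonical component of a hyperbolic knot in $S^3$ contains a real curve of irreducible unitary characters.
\end{conj}

The geometric evidence comes from cone-manifolds. Starting at the complete structure one may increase the cone-angle along $K$. By the local rigidity theorem of C.~Hodgson and S.~Kerckhoff, cf.~\cite{HK}, the holonomies stay on a canonical component. If the family ends in a Euclidean cone-manifold, then the rotational part of the Euclidean holonomy is a unitary character on that component. This happens for all hyperbolic two-bridge knots, cf.~\cite{Por}. The deformation theory of such Euclidean structures for cone-angles $\leq\pi$ is due to J.~Porti and H.~Weiss, cf.~\cite{PW}, and J.~Dix has studied the conjecture from this point of view in \cite{Dix}. The family may also end in other ways, for instance with a cusp opening along a Conway sphere. This alone does not contradict the conjecture, since the family only sees one arc of the canonical component. We are not aware of an earlier counterexample.

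Let now $L=K\cup A\subset S^3$ be a hyperbolic link with two unknotted components and linking number $\pm1$. The $n$-fold cyclic cover of $S^3$ branched along the {\em axis} $A$ is again $S^3$. The preimage of $K$ is a knot of period $n$, which we denote by $K_n(L)$. It is hyperbolic for $n\geq 4$, cf.~Lemma \ref{hyperbolic}. Our first result produces counterexamples from every such link:

\begin{thm}[large periods]\label{general}
Let $L$ be a hyperbolic link with two unknotted components and linking number $\pm1$. If $n$ is sufficiently large, then no canonical component of $K_n(L)$ contains an irreducible unitary character. In particular Conjecture \ref{conj} is false.
\end{thm}

A hyperbolic knot has only finitely many periods, so each $L$ gives infinitely many knots. A canonical component has only finitely many reducible characters, so it does not help to admit these in the conjecture.

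The period can be made explicit. We write $\mathfrak b(p,q)$ for the two-bridge link with Schubert normal form $(p,q)$.

\begin{thm}[an explicit family]\label{explicit}
Let $L=\mathfrak b(18,5)$ and $n\geq6$. Then no canonical component of $K_n(L)$ contains an irreducible unitary character. For $n=6$ the same holds for all Galois conjugates of the canonical components, and no canonical component is invariant under complex conjugation.
\end{thm}

Canonical components need not be defined over $\Q$, cf.~\cite{LR}, \cite{PP}. One might hope that the conjecture survives for those which are. This is not the case:

\begin{thm}[a counterexample over $\Q$]\label{rational}
Let $L=\mathfrak b(34,13)$. Then $K_6(L)$ has exactly one canonical component. It is defined over $\Q$ and contains no irreducible unitary character.
\end{thm}

For cone-manifolds we obtain the following consequence, where geometric convergence is meant in the sense of \cite{BLP}:

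\begin{cor}[no Euclidean limit]
Let $K$ be one of the knots in Theorems \ref{general}--\ref{rational}. Let $(X_\alpha)$, $0<\alpha<\alpha_\infty\leq2\pi$, be a continuous family of hyperbolic cone-manifold structures on $(S^3,K)$ which tends to the complete structure as the cone-angle $\alpha$ tends to $0$. Then no sequence of rescalings of the $X_\alpha$ converges geometrically to a compact Euclidean cone-manifold of the same topological type.
\end{cor}

\begin{pf}
The lifted holonomy characters are smooth points of $\X(\Gamma)$ by \cite{HK}. Hence they all lie on one canonical component $C$. Suppose that a Euclidean limit exists. Since $\Gamma$ has finite outer automorphism group, we may assume that the approximating homeomorphisms all induce the same identification of fundamental groups. A subsequence of the holonomies, based at smooth points, then converges to a lift of the rotational part of the Euclidean holonomy. This is a unitary character in the closed set $C$, so it is reducible.

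The smooth part of the limit therefore carries a parallel unit vector field. The limit angle is not $2\pi$, because $S^3$ is not flat, so this field is parallel to $K$ near $K$. Its flow is isometric, and the closure of the flow is a compact torus. A suitable circle subgroup acts without fixed points on the knot exterior. The exterior is thus Seifert fibered, which is a contradiction.
\end{pf}

Our strategy resembles the proofs of global rigidity by S.~Kojima and H.~Weiss, cf.~\cite{Koj}, \cite{Wei}. They move the cone-angles to $0$, where the structure is rigid, and use local rigidity to make sure that nothing branches off on the way. Our parameter is the cone-angle $\beta=2\pi/n$ along the axis.

In Section 2 we show by an openness and closedness argument that every point of a canonical component of $K_n(L)$ comes from a representation of the link group which has rotation angle $\beta$ around $A$. Descriptions of this kind for periodic knots go back to H.~Hilden, M.~Lozano and J.~Montesinos and to L.~Paoluzzi and J.~Porti, cf.~\cite{HLM}, \cite{PP}. We include a proof because we need the statement at every point of the component.

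In Section 3 we let $\beta$ tend to $0$. A unitary representation with $\beta=0$ factors through the group of the unknot and is abelian. The hypothesis on the linking number makes this rigid, in the sense that it persists for small $\beta>0$. For the two explicit links we show by a computation that $\beta=\pi/3$ is small enough.

The symmetry is essential to our argument, and we do not decide the conjecture for knots without symmetries.

\section{Local rigidity and the canonical components of periodic knots}

Let $L=K\cup A$ be as in Theorem \ref{general}, let $n\geq4$ and write $K_n=K_n(L)$. We denote by $G$ the group of $L$, by $a$ and $b$ meridians of $K$ and $A$, and by $\Gamma_n$ the group of $K_n$.

\subsection{The quotient cone-manifold}

\begin{lemma}\label{hyperbolic}
There is a complete hyperbolic cone-manifold structure of finite volume on $S^3\setminus K$ with singular locus $A$ and cone-angle $2\pi/n$. In particular $K_n$ is hyperbolic.
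\end{lemma}

\begin{pf}
Let $\mathcal O$ be the orbifold whose underlying space is the exterior of $K$ and whose singular locus is $A$, with order $n$. Consider a closed orientable $2$-suborbifold with nonnegative Euler characteristic. It meets $A$ in an even number of points. Since $n\geq4$, it is a sphere or torus disjoint from $A$, or a sphere meeting $A$ twice.

The exterior of $L$ contains no essential sphere, torus or annulus. So the spheres bound balls which meet $L$ in at most one unknotted arc, and the tori are compressible or boundary parallel in $\mathcal O$. Thus $\mathcal O$ is irreducible and topologically atoroidal. By the orbifold theorem, cf.~\cite{BLP}, it is hyperbolic of finite volume or Seifert fibered. In the second case $A$ would be a fiber, since $n\geq3$, and the exterior of $L$ would be Seifert fibered. Hence $\mathcal O$ is hyperbolic, and so is its cover, the exterior of $K_n$.
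\end{pf}

The holonomy of a hyperbolic cone-manifold lifts to $\SL_2(\C)$, cf.~\cite{Cul}. We will use the following special case of the local rigidity theorem in \cite[Section 2.2]{Wei}:

\begin{thm}[local rigidity]\label{local}
Let $X$ be an orientable hyperbolic cone-3-manifold of finite volume whose singular locus is a (possibly empty) link with cone-angles $\leq\pi$, and whose ends are finitely many smooth rank-2 cusps. Choose a meridian for each singular circle and an essential simple closed curve on each cusp torus. Then the character variety of the smooth part of $X$ is smooth at any lift of the holonomy, and the traces of the chosen curves are local holomorphic coordinates there.
\end{thm}

\subsection{The character variety}

Let $\lambda:G\to\Z$ be the linking number with $A$ and let $H=\lambda^{-1}(n\Z)$. Then $H$ is the group of the preimage of $L$ in the branched cover, and $\Gamma_n$ is the quotient of $H$ by the normal closure of $b^n$. The element $a\in H$ is a meridian of $K_n$. We consider the level set
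$$
Y=\{\chi\in\X(G):\chi(b)=2\cos(\pi/n)\}\,.
$$
A representation $\rho$ with character in $Y$ satisfies $\rho(b)^n=-1$. The representation $h\mapsto(-1)^{\lambda(h)/n}\rho(h)$ of $H$ therefore descends to $\Gamma_n$. This defines a regular map
$$
r:Y\longrightarrow\X(\Gamma_n)\,,\qquad r(\chi)(h)=(-1)^{\lambda(h)/n}\chi(h)\,.
$$

\begin{prop}\label{component}
Every canonical component $C$ of $K_n$ equals $r(Y_0)$ for some irreducible curve $Y_0\subset Y$ which contains an irreducible character.
\end{prop}

\begin{pf}
Let $\chi_0\in\X(G)$ be a lift of the holonomy of the structure in Lemma \ref{hyperbolic}, for either orientation. The signs of $\chi_0(a)$ and $\chi_0(b)$ can be changed independently by characters $G\to\{\pm1\}$. So we may assume $\chi_0\in Y$, and the sign of $\chi_0(a)$ is still at our disposal. In this way $r(\chi_0)$ runs through all four discrete faithful characters of $\Gamma_n$. Choose $\chi_0$ with $r(\chi_0)\in C$.

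\medskip\noindent{\bf(openness)} By Theorem \ref{local} the traces of $a$ and $b$ are coordinates on $\X(G)$ near $\chi_0$. Hence $\chi_0$ lies on a unique component $Y_0$ of $Y$, which is a curve with local coordinate $\chi(a)$. By the same theorem $\X(\Gamma_n)$ coincides with $C$ near $r(\chi_0)$, and the trace of $a$ is a local coordinate on it. Since $r$ preserves the trace of $a$, the set $r(Y_0)$ contains a neighbourhood of $r(\chi_0)$ in $C$.

\medskip\noindent{\bf(closedness)} For $g\in G$ we have $g^n\in H$, and $\chi(g^n)$ is a monic polynomial of degree $n$ in $\chi(g)$. The coordinate ring of $Y$ is generated by finitely many trace functions, so it is a finite module over that of $\X(\Gamma_n)$. Thus $r$ is a finite morphism, and $r(Y_0)$ is a Zariski closed irreducible curve. It has infinitely many points in common with $C$, hence it equals $C$.
\end{pf}

\begin{lemma}\label{transfer}
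Let $\chi\in Y$.
\begin{enumerate}
\item If $r(\chi)$ is irreducible and unitary, then so is $\chi$.
\item If $r(\chi)$ is irreducible, then $\chi$ is its only preimage in $Y$.
\item Let $n=6$ and let $\tau$ be a field automorphism of $\C$. Then one of the characters $\tau\circ\chi$ and $(-1)^\lambda\cdot(\tau\circ\chi)$ lies in $Y$, and $r$ maps it to $\tau\circ r(\chi)$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $\rho$ be a representation with character $\chi$. Recall that an irreducible representation is determined up to conjugacy by its character.

In 1.~the group $\rho(H)$ is irreducible and conjugate into $\SU(2)$, so it has a unique fixed point in hyperbolic space. Since $H$ is normal in $G$, this point is fixed by $\rho(G)$.

In 2.~let $\rho'$ represent another preimage. After conjugation $\rho'=\rho$ on $H$. By Schur's lemma $\rho'=\sigma\rho$ for a homomorphism $\sigma:G/H\to\{\pm1\}$. The traces of $\rho(b)$ and $\rho'(b)$ are equal and nonzero, and $b$ generates $G/H$. Hence $\sigma=1$.

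In 3.~we have $\tau(\chi(b))=\pm\sqrt3$, and $(-1)^\lambda$ is trivial on $H$.
\end{pf}

It remains to show that $Y$ contains no irreducible unitary character.

\section{Non-existence of unitary characters}

\subsection{Deforming into cone-angle $0$}

Let $N\subset G$ be the normal closure of $b$. We write $G'$ and $N'$ for the commutator subgroups.

\begin{lemma}\label{commutator}
$G'=[G',N]$.
\end{lemma}

\begin{pf}
Since $K$ is unknotted, $G/N\cong\Z$ and the universal cover of $S^3\setminus K$ is $\R^3$. The group $N$ is the fundamental group of the complement of the preimage of $A$ in this cover. The linking number is $\pm1$, so this preimage is a single properly embedded line. By Alexander duality $N/N'\cong\Z$. As $\lambda(b)=\pm1$, the map $\lambda$ induces an isomorphism $N/N'\to\Z$. Therefore $G'=N\cap\ker\lambda=N'$.

Finally, $N/[N',N]$ is a central extension of the cyclic group $N/N'$, hence abelian. This gives $N'=[N',N]$.
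\end{pf}

The next step uses the commutator estimate from the Zassenhaus lemma.

\begin{prop}[rigidity near cone-angle $0$]\label{small}
There exists $\beta_0>0$ such that every representation $\rho:G\to\SU(2)$ with $\tr\rho(b)=2\cos(\beta/2)$ and $0\leq\beta<\beta_0$ has abelian image.
\end{prop}

\begin{pf}
For $g\in G$ let $|g|$ be the operator norm of $\rho(g)-1$. This function is invariant under conjugation and inversion, and
$$
|gh|\leq|g|+|h|\,,\qquad|[g,h]|\leq2|g||h|\,,\qquad|b|=2\sin(\beta/4)\,.
$$
Choose finitely many generators $g_i$ of $G$ and put $\varepsilon=\max_{i,j}|[g_i,g_j]|$. Every $u\in G'$ is a product of conjugates of the $[g_i,g_j]$, and every $v\in N$ is a product of conjugates of $b^{\pm1}$. Hence $|u|\leq c_u\varepsilon$ and $|v|\leq c_v|b|$, with constants independent of $\rho$.

By Lemma \ref{commutator} each $[g_i,g_j]$ is a product of elements $[u,v]^{\pm1}$ with $u\in G'$ and $v\in N$. Fixing such expressions we obtain
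$$
\varepsilon\leq c\,\varepsilon\sin(\beta/4)
$$
with $c$ independent of $\rho$. For small $\beta$ this forces $\varepsilon=0$.
\end{pf}

If $2\pi/n<\beta_0$, then $Y$ contains no irreducible unitary character. Together with Proposition \ref{component} and Lemma \ref{transfer} this proves Theorem \ref{general}.

\subsection{Two-bridge links}

For $p$ even and $q$ odd, the group of $\mathfrak b(p,q)$ has the presentation
$$
G=\langle a,b\mid aw=wa\rangle\,,\qquad w=b^{\epsilon_1}a^{\epsilon_2}b^{\epsilon_3}\cdots b^{\epsilon_{p-1}}\,,\qquad\epsilon_i=(-1)^{\lfloor iq/p\rfloor}\,,
$$
where $a$ and $b$ are meridians of the two components, cf.~\cite{BZ}. Both components are unknotted, and the linking number is the exponent sum of $b$ in $w$, up to sign. If $q\not\equiv\pm1$ mod $p$, the link is hyperbolic, cf.~\cite{Men}.

For words $U,V$ we put
$$
V^{\pm}=a^{\pm1}Va^{\pm1}\,,\qquad U*V=U(V^+)^{-1}U\,.
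$$
For $(p,q)=(18,5)$ the blocks of equal signs $\epsilon_i$ have lengths $3,4,3,4,3$. For $(p,q)=(34,13)$ they have lengths $2,3,2,3,3,2,3,2,3,3,2,3,2$. In both cases this gives
\begin{equation}\label{word}
w=U*(U*b)\,,
\end{equation}
with $U=U_1=bab$ for the first link and $U=U_2=bab^{-1}a^{-1}b^{-1}ab$ for the second. The exponent sum of $b$ in \eqref{word} is $1$, so Section 2 applies to both links.

Fix an irreducible representation of $G$ and denote the images of $a,b$ by the same letters. We put
$$
x=\tr a\,,\qquad y=\tr b\,,\qquad z=\tr ab\,,\qquad z'=\tr ab^{-1}=xy-z\,,
$$
$$
\kappa=2-\tr[a,b]=4-x^2-y^2+zz'\,.
$$
The functions $x,y,z$ embed $\X(G)$ into $\C^3$. At an irreducible unitary character they are real and $\kappa>0$.

Consider the symmetric bilinear form $\ip UV=\tr U\tr V-\tr UV$ on $2\times2$-matrices. For $U,V\in\SL_2(\C)$ we have $\ip UV=\tr UV^{-1}$, and the Cayley-Hamilton theorem gives
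\begin{equation}\label{CH}
UV^{-1}U=\ip UV\,U-V\,.
\end{equation}
Let $\V$ be the three-dimensional span of $1,a,b$, and let $\nu:\V\to\C$ be the coefficient of $b$. Note that $a^{-1}=x-a$ and $b^{-1}=y-b$ lie in $\V$. By \eqref{CH}
$$
b^+=za-b^{-1}\,,\qquad b^-=z'a^{-1}-b^{-1}\,.
$$
Hence the mutually inverse maps $V\mapsto V^\pm$ preserve $\V$ and $\nu$. They also preserve the bilinear form. An element $V\in\V$ commutes with $a$ if and only if $\nu(V)=0$.

\begin{lemma}\label{traces}
For $U,V\in\V$ we have
\begin{equation}\label{three}
\ip{U^++U^-}V=(x^2-2)\ip UV+2\kappa\,\nu(U)\nu(V)\,.
\end{equation}
If $\det U=1$, then $\ip{U^+}U=x^2-2+\kappa\,\nu(U)^2$.
\end{lemma}

\begin{pf}
The matrix $U^++U^--(x^2-2)U$ vanishes for $U=1$ and $U=a$. For $U=b$ it equals $za+z'a^{-1}-2b^{-1}-(x^2-2)b$. The products of this matrix with $1$, $a$ and $b$ are
\begin{align*}
(z+z')x-2y-(x^2-2)y&=0\,,\\
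2z+z'(x^2-2)-2z-(x^2-2)z'&=0\,,\\
2zz'-2(y^2-2)-2(x^2-2)&=2\kappa\,.
\end{align*}
This proves \eqref{three}. For the second assertion use $\ip{U^+}U=\ip U{U^-}$ and $\ip UU=2$.
\end{pf}

\begin{lemma}\label{relation}
Let $U\in\V\cap\SL_2(\C)$ and put $u=\nu(U)$, $s=\ip Ub$, $t=\ip U{b^+}$. Then $w=U*(U*b)$ lies in $\V$, and
$$
\nu(w)=1+u(s-t)-2\kappa u^2+\kappa u^3t\,.
$$
\end{lemma}

\begin{pf}
By \eqref{CH} we have $V:=U*b=tU-b^+$, so $\nu(V)=tu-1$. Formula \eqref{three}, applied to $b^+$ and $U$, gives $\ip U{b^{++}}=(x^2-2)t+2\kappa u-s$. Therefore
$$
\ip U{V^+}=t(x^2-2+\kappa u^2)-\ip U{b^{++}}=\kappa u^2t-2\kappa u+s\,.
$$
Now $w=\ip U{V^+}U-V^+$, and the formula follows.
\end{pf}

\subsection{The link $\mathfrak b(18,5)$}

For $U_1=zb-a^{-1}$ we have $u=z$ and $s=z$, furthermore
$$
t=z\ip b{b^+}-\ip{a^{-1}}{b^+}=z(x^2-2+\kappa)-z(x^2-2)+z'=z'+\kappa z\,.
$$
By Lemma \ref{relation} every irreducible character is a zero of
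$$
P_1=1+z^2-zz'-3\kappa z^2+\kappa z^3z'+\kappa^2z^4\,.
$$
Let $\zeta=e^{i\pi/n}$, so that $y=\zeta+\zeta^{-1}$ on $Y$. We consider the polynomials
$$
F_\pm=1-\kappa z^2-\zeta^{\pm1}xz+\zeta^{\pm2}z^2
$$
in $x$ and $z$, whose coefficients are complex conjugate. Using $xy=z+z'$ and $x^2-xyz+z^2=4-y^2-\kappa$ we compute
$$
F_+F_-=(1-\kappa z^2)^2+(1-\kappa z^2)\bigl((y^2-3)z^2-zz'\bigr)+z^2(4-y^2-\kappa)\,.
$$
Comparing with $P_1$ we find
\begin{equation}\label{squares1}
P_1=F_+F_-+(y^2-3)\,\kappa z^4\,.
\end{equation}

Suppose that $Y$ contains an irreducible unitary character. At this character $P_1=0$, $F_+F_-=|F_+|^2$ and $\kappa>0$. Moreover $z\neq0$, since $P_1=1$ for $z=0$. If $n>6$, then $y^2>3$ and \eqref{squares1} is a contradiction.

If $n=6$, then $F_+=F_-=0$ at this character. We determine all complex solutions of these two equations. They have $z\neq0$, and $F_+-F_-=iz(\sqrt3z-x)$ gives $x=\sqrt3z$. On this line $\kappa=1-z^2$ and $F_\pm=\kappa^2$. So the only common zeros are $(x,z)=\pm(\sqrt3,1)$, where $\kappa=0$. This is again a contradiction.

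By Lemma \ref{transfer}, $r(Y)$ contains no irreducible unitary character for $n\geq6$, and for $n=6$ it is invariant under all automorphisms of $\C$. By Proposition \ref{component} this settles the assertions on unitary characters in Theorem \ref{explicit}.

Finally let $n=6$, and suppose that a canonical component $C=r(Y_0)$ is invariant under complex conjugation. All but finitely many points of $C$ are irreducible, so $Y_0$ is invariant as well by the second part of Lemma \ref{transfer}. By \eqref{squares1} one of the polynomials $F_\pm$ vanishes on the irreducible curve $Y_0$. By invariance both do. This is impossible, because they have only two common zeros. The proof of Theorem \ref{explicit} is complete.

\begin{rem}
The bound $\beta\leq\pi/3$ on the rotation angle around the axis is sharp for this link. Indeed $P_1$ vanishes on the line $x=y$, $z=1$, where $\kappa=3-y^2$. The real points of this line with $y^2<3$ are irreducible unitary characters of $G$.
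\end{rem}

\subsection{The link $\mathfrak b(34,13)$}

Let $t_1=\ip{U_1}{b^+}=z'+\kappa z$ and put $W=t_1-z$. By \eqref{CH}
$$
U_2=b(U_1^-)^{-1}b=t_1b-U_1^-\,.
$$
For $U_2$ we therefore have $u=W$ and $s=t_1=W+z$. Lemma \ref{traces} gives
\begin{align*}
t&=t_1\ip b{b^+}-\ip{U_1}{b^{++}}\\
&=t_1(x^2-2+\kappa)-\bigl((x^2-2)t_1+2\kappa z-z\bigr)=z+\kappa(W-z)\,.
\end{align*}
By Lemma \ref{relation} every irreducible character is a zero of
$$
P_2=1+(1-3\kappa)W^2+\kappa^2W^4+\kappa zW\bigl(1+(1-\kappa)W^2\bigr)\,.
$$
Let now $n=6$, so $y=\sqrt3$, and let $Z$ be the curve $P_2=0$ in the $(x,z)$-plane. Note that $W\neq0$ on $Z$. With $d=z'-z=\sqrt3x-2z=W-\kappa z$, the definition of $\kappa$ becomes
\begin{equation}\label{conic}
3(1-\kappa)=z^2+zd+d^2=(1-\kappa+\kappa^2)z^2+(1-2\kappa)zW+W^2\,.
\end{equation}
We eliminate $z$. Put $m=\kappa W^2$, $v=\kappa zW$ and
$$
g=\kappa+m-3\kappa m+\kappa m^2\,,\qquad h=\kappa+m-\kappa m\,.
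$$
Then $\kappa P_2=g+vh$. Multiplying \eqref{conic} by $\kappa m$ gives
$$
(1-\kappa+\kappa^2)v^2+(1-2\kappa)mv+m^2-3\kappa(1-\kappa)m=0\,.
$$
We multiply this by $h^2$ and substitute $vh=-g$. It follows that $S(\kappa,m)=0$ on $Z$, where
\begin{align*}
S={}&(1-\kappa+\kappa^2)g^2-(1-2\kappa)mgh+\bigl(m^2-3\kappa(1-\kappa)m\bigr)h^2\\
={}&\kappa^2(1-\kappa+\kappa^2)+\kappa(2-9\kappa+7\kappa^2-3\kappa^3)\,m\\
&+(1-9\kappa+21\kappa^2-13\kappa^3+5\kappa^4)\,m^2\\
&-(1-7\kappa+13\kappa^2-7\kappa^3+3\kappa^4)\,m^3\\
&+(1-3\kappa+5\kappa^2-3\kappa^3+\kappa^4)\,m^4\,.
\end{align*}

\begin{lemma}\label{nounitary}
$Y$ contains no irreducible unitary character.
\end{lemma}

\begin{pf}
Expanding the right hand side one verifies the identity
\begin{align*}
4S={}&\bigl((\kappa+m-3\kappa m)(2-\kappa-m)-\kappa^2m^2\bigr)^2\\
&+3(\kappa-m)^2h^2+3\kappa^2m^2(\kappa-m)^2+3\kappa^2m^2h^2\,.
\end{align*}
An irreducible unitary character is a real point of $Z$ with $\kappa>0$. There we have $\kappa\leq1$ by \eqref{conic}, and $m>0$ because $W\neq0$. Hence $h=\kappa+(1-\kappa)m>0$. The identity now gives $S>0$, a contradiction.
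\end{pf}

\begin{lemma}\label{irreducible}
The curve $Z$ is irreducible over $\C$.
\end{lemma}

\begin{pf}
We first show that $S$ is irreducible over $\Q$. The polynomial
$$
S(\kappa,-1)=13\kappa^4-31\kappa^3+49\kappa^2-21\kappa+3
$$
is irreducible modulo $2$. So any factorization of $S$ over $\Q$ has a factor which depends only on $m$. This factor divides $S(0,m)=m^2(m^2-m+1)$ and also the coefficient $m^4-3m^3+5m^2-3m+1$ of $\kappa^4$. These two polynomials are coprime, so the factor is constant.

The point $(\kappa,m)=(e^{i\pi/3},0)$ is a smooth point of the curve $S=0$, and $m$ is a local parameter there, because $e^{i\pi/3}$ is a simple root of $S(\kappa,0)$. The component through this point is therefore defined over $\Q(\sqrt{-3})$. If $S$ were reducible over $\C$, we would have $S=cS_1\bar S_1$ with $c\in\Q$ and $S_1\in\Q(\sqrt{-3})[\kappa,m]$. Then
$$
S(-2,-1)/S(1,0)=697=17\cdot41
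$$
would be a norm from $\Q(\sqrt{-3})$. It is not, since $17$ is inert in this field. Thus $S$ is irreducible over $\C$. Moreover $m/\kappa$ has a simple zero at the above point, so it is not a square in the function field of $S=0$.

Now let $Z_0$ be an irreducible component of $Z$. The function $\kappa$ does not vanish identically on $Z_0$. Otherwise $P_2=1+d^2$ and \eqref{conic} would leave only finitely many values for $d$ and $z$. Next, $\kappa$ and $m$ are not both constant on $Z_0$. Otherwise $W\neq0$ would be constant, and \eqref{conic} would be a nontrivial equation for $z$, because $1-\kappa+\kappa^2$ and $1-2\kappa$ have no common zero. Then $z$, $d$ and $x$ would be constant.

So $(\kappa,m)$ maps $Z_0$ dominantly to the curve $S=0$. Since $m/\kappa=W^2$ is a square on $Z_0$, the degree of this map is at least $2$. On the other hand a generic point of $S=0$ has at most two preimages in all of $Z$: it determines $W$ up to sign, and then $z=-g/(h\kappa W)$ and $\sqrt3x=W+(2-\kappa)z$. Hence $Z=Z_0$.
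\end{pf}

Let $C=r(Y_0)$ be a canonical component of $K_6$, as in Proposition \ref{component}. The irreducible characters are dense in $Y_0$, so $Y_0\subset Z$, and $Y_0=Z$ by Lemma \ref{irreducible}. Thus $C=r(Z)$ is the only canonical component.

The polynomial $P_2(x,y,z)$ has integer coefficients. It is invariant under $(x,y,z)\mapsto(x,-y,-z)$, which is multiplication of characters by $(-1)^\lambda$. By the third part of Lemma \ref{transfer}, $C$ is invariant under all automorphisms of $\C$, so it is defined over $\Q$. By Lemma \ref{nounitary} and the first part of Lemma \ref{transfer}, it contains no irreducible unitary character. This proves Theorem \ref{rational}.

\end{document}
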